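\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip=\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\slim}{\operatorname*{SOT-lim}}

\begin{document}

\title[Lifting and parametrization of superharmonic operators]
{Lifting and parametrization of superharmonic operators for positive linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu described the positive solutions of $\varphi(X)\leq X$, for a $w^*$-continuous completely positive map with $\varphi(I)\leq I$, as compressions of the solutions for its minimal dilation. We prove a lifting theorem which requires neither complete positivity nor contractivity, respects prescribed upper and lower bounds, and applies to semigroups of maps on von Neumann algebras. Among the submonoids of amenable groups, it holds exactly for those whose principal right ideals form a chain. Thus it holds in continuous time, while for a pair of commuting contractions on $\CC^7$ it fails for every dilation.

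For a completely positive map of arbitrary norm, we show that a single row isometry describes all the positive solutions if and only if their cone has an order unit, and we identify the best constant. In the contractive case we give an explicit formula for all the positive solutions in terms of free parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cN$ be a von Neumann algebra and let $P$ be a submonoid of a discrete group with identity $e$. A \emph{positive $P$-semigroup} on $\cN$ is a family $\theta=\{\theta_s\}_{s\in P}$ of $w^*$-continuous positive linear maps on $\cN$ such that $\theta_e=\mathrm{id}$ and $\theta_{st}=\theta_s\circ\theta_t$. We assume no continuity in $s$ and no bound on $\|\theta_s\|$. Three sets of selfadjoint operators are attached to $\theta$:
\begin{enumerate}
\item[(i)] $C_\leq(\theta):=\{Y=Y^*:\ \theta_s(Y)\leq Y \text{ for all } s\in P\}$ (superharmonic operators);
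\item[(ii)] $C_\geq(\theta):=-C_\leq(\theta)$ (subharmonic operators);
\item[(iii)] $C_=(\theta):=C_\leq(\theta)\cap C_\geq(\theta)$ (fixed points).
\end{enumerate}
A superscript $+$ indicates the positive elements of a set. A single map is identified with the $\ZZ_+$-semigroup of its powers.

The cone $C_\leq(\varphi_T)^+$, where $\varphi_T(X):=\sum_{i=1}^nT_iXT_i^*$ acts on $B(\cH)$, was studied by Popescu \cite{Po-sim}, after work of Douglas \cite{Do2} on one contraction and of Bratteli, Jorgensen, Kishimoto, and Werner \cite{BJKW} on fixed points. Suppose that $\varphi_T(I)\leq I$, and let $[V_1,\ldots,V_n]$ be the minimal isometric dilation of $[T_1,\ldots,T_n]$. Popescu's main structure theorem \cite[Theorems 3.5 and 3.8]{Po-sim} says that the elements of the cone are the operators
\begin{equation}\label{pop}
X=P_\cH(B+K^*K)|_\cH,\qquad \|X\|=\|B+K^*K\|,
\end{equation}
where $B\in C_=(\varphi_V)^+$ and $K$ intertwines each $V_i^*$ with a multiple of the adjoint of the $i$th left creation operator. Its proof uses the noncommutative commutant lifting theorem \cite{Po-iso}. It therefore concerns one map, and this map must be completely positive and contractive.

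Related cones were later considered on noncommutative domains and polydomains \cite{Po-var}, \cite{Po-poly}. Muhly and Solel \cite{MS} studied the superharmonic operators of one completely positive map on a von Neumann algebra by means of intertwiners of representations of $W^*$-correspondences. Prunaru \cite{Pr} lifted the \emph{fixed points} of a commutative semigroup of completely positive contractions to a minimal dilation. For the lifting of peripheral eigenvectors, see \cite{BD} and the references there. We know of no earlier lifting theorem for the \emph{inequality} that covers merely positive maps or semigroups with more than one generator. In this paper we examine how far each restriction in \eqref{pop} can be removed.

We call $P$ a \emph{chain monoid} if $sP\subseteq tP$ or $tP\subseteq sP$ for any $s,t\in P$, that is, if $P^{-1}P\subseteq P\cup P^{-1}$. Examples are $\ZZ_+$, $\RR_+$, and the positive cone of any left-ordered group. Section \ref{Lifting} contains our main result (Theorem \ref{main}). Let $P$ be a chain submonoid of an amenable group, and let $\pi$ be a map of the form $Y\mapsto pYp$ or $Y\mapsto\Gamma Y\Gamma^*$ which intertwines two positive $P$-semigroups $\theta$ and $\varphi$. We show that
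$$
\pi\big(C_\leq(\theta)\cap[L,W]\big)=C_\leq(\varphi)\cap[\pi(L),\pi(W)]
$$
whenever $L\leq W$, $L$ is subharmonic, and $W$ is superharmonic. Here $[L,W]$ is the order interval. Popescu's lifting theorem is the case where $P=\ZZ_+$, $\theta=\varphi_V$, $L=0$, and $W=\|X\|I$.

In Section \ref{Monoids}, we show that the chain condition is necessary, even if no control of the norm is required (Theorem \ref{iff}). For $\ZZ_+^2$, changing the dilation does not help. For an arbitrary monoid and contractive maps, solutions can still be lifted up to an error $\epsilon$ with norm $O(1/\epsilon)$, and this order is optimal.

Section \ref{Models} deals with completely positive maps of arbitrary norm. Every positive solution has a representation analogous to \eqref{pop}, with $P_\cH$ replaced by an intertwining operator. One row isometry and one intertwiner serve for all the solutions exactly when the cone has an order unit (Theorem \ref{unit}). This holds for every map on a matrix algebra. For a polynomially bounded operator it is equivalent to similarity to a contraction.

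In Section \ref{Param}, we return to the setting of \eqref{pop}, where $K$ is a bounded intertwiner which is not determined by $X$. We replace it by an arbitrary positive operator on $\cH$. Every choice of the new parameters gives a solution, and every positive solution of norm less than one comes from exactly one choice (Theorem \ref{free}).

One question remains unanswered: we do not know whether amenability is needed in Theorem \ref{main}.

\section{Lifting theorems for semigroups of positive linear maps}\label{Lifting}

This section uses only the order structure of von Neumann algebras. We extend a lift by one step at a time, and then average. Step-by-step extension based on Douglas' factorization lemma goes back to the proof of the commutant lifting theorem in \cite{DMP}; see \cite{PP} for liftings along nests.

Borrowing a term from the theory of Banach lattices, we say that a $w^*$-continuous positive linear map $\pi:\cN\to\cM$ between von Neumann algebras is \emph{interval preserving} if $\pi([0,B])=[0,\pi(B)]$ for every $B\geq0$.

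\begin{lemma}\label{interval}
The following maps are interval preserving:
\begin{enumerate}
\item[(i)] $Y\mapsto\Gamma Y\Gamma^*$ from $B(\cK)$ to $B(\cH)$, where $\Gamma\in B(\cK,\cH)$;
\item[(ii)] $Y\mapsto pYp$ from $\cN$ to $p\cN p$, where $p\in\cN$ is a projection.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii) put $\Gamma:=p$. Let $0\leq D\leq\Gamma B\Gamma^*$. By Douglas' lemma \cite{Do1}, there is a unique operator $R$ with range in $(\ker\Gamma B^{1/2})^\perp$ such that $D^{1/2}=\Gamma B^{1/2}R$, and $\|R\|\leq1$. Then $C:=B^{1/2}RR^*B^{1/2}$ satisfies $0\leq C\leq B$ and $\Gamma C\Gamma^*=D$. In case (ii), uniqueness implies that $R$ commutes with every unitary in $\cN'$, so $C\in\cN$.
\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{main}
Let $P$ be a chain submonoid of an amenable group $G$, and let $\theta$ and $\varphi$ be positive $P$-semigroups on $\cN$ and $\cM$, respectively. Let $\pi:\cN\to\cM$ be an interval preserving map such that $\pi\circ\theta_s=\varphi_s\circ\pi$ for $s\in P$. If $L\in C_\geq(\theta)$, $W\in C_\leq(\theta)$, and $L\leq W$, then
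\begin{enumerate}
\item[(i)] $\pi\big(C_\leq(\theta)\cap[L,W]\big)=C_\leq(\varphi)\cap[\pi(L),\pi(W)]$;
\item[(ii)] $\pi\big(C_=(\theta)\cap[L,W]\big)=C_=(\varphi)\cap[\pi(L),\pi(W)]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inclusions $\subseteq$ are immediate. Fix $X\in C_\leq(\varphi)\cap[\pi(L),\pi(W)]$ and consider the $w^*$-compact convex set
$$
\cL:=\{Y\in[L,W]:\ \pi(Y)=X\}.
$$
If $A\in[L,W]$ and $\pi(A)\leq X$, then some element of $\cL$ dominates $A$. Indeed, $0\leq X-\pi(A)\leq\pi(W-A)$, so $X-\pi(A)=\pi(C)$ for some $C\in[0,W-A]$, and $A+C\in\cL$. The choice $A=L$ shows that $\cL\neq\emptyset$. Each $\theta_s$ maps $[L,W]$ into itself, and $\pi(\theta_s(Y))=\varphi_s(X)\leq X$ for $Y\in\cL$. Hence
\begin{equation}\label{step}
\text{for any } Y\in\cL \text{ and } s\in P, \text{ there is } Y'\in\cL \text{ with } \theta_s(Y)\leq Y'.
\end{equation}
If $u$ is invertible in $P$, then $X=\varphi_u(\varphi_{u^{-1}}(X))\leq\varphi_u(X)\leq X$. Therefore $\theta_u(\cL)\subseteq\cL$ for such $u$.

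Define a preorder on $G$ by setting $g\preceq h$ when $hg^{-1}\in P$. Any two predecessors of an element are comparable: if $h=sg_1=tg_2$ with $s,t\in P$, then $g_2g_1^{-1}=t^{-1}s\in P\cup P^{-1}$. We claim that, for each finite set $F\subseteq G$, there is a family $\{Y_g\}_{g\in F}$ in $\cL$ such that
\begin{equation}\label{family}
\theta_{hg^{-1}}(Y_g)\leq Y_h\quad\text{whenever } g,h\in F \text{ and } g\preceq h.
\end{equation}

We use induction on $|F|$. Choose $h\in F$ maximal, in the sense that $h\preceq g\in F$ implies $g\preceq h$, and suppose that the family has been constructed on $F':=F\setminus\{h\}$. If $h$ has no predecessor in $F'$, then it has no successor there either, and any $Y_h\in\cL$ will do. Otherwise, let $g_0$ be a greatest predecessor of $h$ in $F'$, and put $u:=hg_0^{-1}$. If $u$ is invertible in $P$, set $Y_h:=\theta_u(Y_{g_0})$. If it is not, use \eqref{step} to choose $Y_h\in\cL$ with $Y_h\geq\theta_u(Y_{g_0})$. When $g\in F'$ and $g\preceq h$, we have $g\preceq g_0$, so
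$$
\theta_{hg^{-1}}(Y_g)=\theta_u\big(\theta_{g_0g^{-1}}(Y_g)\big)\leq\theta_u(Y_{g_0})\leq Y_h.
$$
When $g\in F'$ and $h\preceq g$, maximality gives $h\preceq g\preceq g_0\preceq h$. Then $u$ is invertible in $P$ and
$$
\theta_{gh^{-1}}(Y_h)=\theta_{gg_0^{-1}}(Y_{g_0})\leq Y_g.
$$
This proves the claim.

For nonempty $F$, put $Y_F:=|F|^{-1}\sum_{g\in F}Y_g\in\cL$, and fix $s\in P$. By \eqref{family}, $\theta_s(Y_g)\leq Y_{sg}$ if $g,sg\in F$. For the other $g\in F$ we have $\theta_s(Y_g)\leq W$, and $Y_h\geq L$ for $h\in F\setminus sF$. Since $|F\setminus sF|=|sF\setminus F|$, it follows that
$$
\theta_s(Y_F)-Y_F\leq\frac{|sF\setminus F|}{|F|}\,(W-L).
$$
Let $F$ run through a F\o lner net, so that $|sF\setminus F|/|F|\to0$ for every $s$, and let $Y\in\cL$ be a $w^*$-cluster point of $\{Y_F\}$. The maps $\theta_s$ are $w^*$-continuous, so $\theta_s(Y)\leq Y$ for all $s\in P$. This gives (i).

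Now let $X\in C_=(\varphi)$, and take $Y$ as above. Direct $P$ by declaring $t$ later than $s$ when $t\in sP$. The net $\{\theta_s(Y)\}_{s\in P}$ is decreasing and lies in $\cL$, so it has a $w^*$-limit $Y_\infty\in\cL$. For $t\in P$, the map $s\mapsto ts$ is monotone and has cofinal range. Hence $\theta_t(Y_\infty)=\lim_s\theta_{ts}(Y)=Y_\infty$, which gives (ii).
\end{proof}

Let $p\in\cN$ be a projection. A semigroup $\varphi$ on $p\cN p$ is the \emph{compression} of $\theta$ if
$$
p\,\theta_s(Y)p=\varphi_s(pYp),\qquad Y\in\cN,\ s\in P.
$$
If, in addition, each $\theta_s$ is a $*$-endomorphism, we call $\theta$ a \emph{dilation} of $\varphi$. A positive semigroup has a compression to $p\cN p$ as soon as $p\,\theta_s(I-p)p=0$ for all $s$. To see this, note that a positive functional which vanishes at $I-p$ takes the same value at $Y$ and at $pYp$.

\begin{corollary}\label{norm}
Let $P$ be a chain submonoid of an amenable group, and let $\varphi$ be a compression of a positive $P$-semigroup $\theta$ with $\theta_s(I)\leq I$ for $s\in P$. Then every $X\in C_\leq(\varphi)$ has the form
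$$
X=pYp,\qquad Y\in C_\leq(\theta),\qquad \|Y\|=\|X\|.
$$
One can take $Y$ positive if $X$ is positive, and a fixed point if $X$ is a fixed point.
\end{corollary}

\begin{proof}
Use Lemma \ref{interval} and Theorem \ref{main} with $W:=\|X\|I$. Take $L:=0$ if $X\geq0$, and $L:=-W$ otherwise.
\end{proof}

In particular, the superharmonic operators of a quantum dynamical semigroup $\{\varphi_t\}_{t\geq0}$ lift, with the same norm, to any of its dilations. For the construction of such dilations we refer to \cite{Ar}.

\section{Monoids with the lifting property}\label{Monoids}

We show here that Theorem \ref{main} covers all the submonoids of amenable groups for which lifting is always possible, and we find what remains true for the others. The obstruction is that two incomparable elements prescribe different values for the same matrix entry of a lift. This is reminiscent of Parrott's example \cite{Pa}.

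\begin{proposition}\label{counter}
Let $P$ be a submonoid of a group $G$, and let $s,t\in P$ satisfy $s^{-1}t\notin P\cup P^{-1}$. Then there are a $P$-semigroup $\theta$ of $*$-automorphisms of some $B(\cK)$, a compression $\varphi$ of $\theta$ to $B(\cH)$, and an operator $X\in C_\leq(\varphi)^+$ of norm one with the following properties:
\begin{enumerate}
\item[(i)] $X$ is not the compression of any element of $C_\leq(\theta)$;
\item[(ii)] if $Y\in C_\leq(\theta)^+$ and $\|P_\cH Y|_\cH-X\|\leq\epsilon$, where $0<\epsilon<1/2$, then
$$
\|Y\|\geq\frac{(1-2\epsilon)^2}{8\epsilon};
$$
\item[(iii)] if $sP\cap tP\neq\emptyset$, then {\rm(i)} holds with $\theta$ replaced by any dilation of $\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_0,f_1$ be the standard basis of $\CC^2$. On $\cK:=\ell^2(G)\otimes\CC^2$ define $V_u(\delta_g\otimes f):=\delta_{ug}\otimes f$ and $\theta_u(Y):=V_uYV_u^*$. The sets $U_s:=Ps^{-1}$ and $U_t:=Pt^{-1}$ are invariant under left multiplication by $P$, and
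$$
s^{-1}\in U_s\setminus U_t,\qquad t^{-1}\in U_t\setminus U_s,\qquad e\in U_s\cap U_t.
$$
Let $\cH$ be the orthogonal complement of $\ell^2(U_s\cap U_t)\otimes f_1$. The latter space is invariant under $V_u$, $u\in P$, so $\theta$ has a compression $\varphi$ to $B(\cH)$. The space $\cH$ is the direct sum of fibres indexed by $g\in G$. The fibre is $\CC f_0$ for $g\in U_s\cap U_t$, and $\CC^2$ otherwise. Define $X:=\bigoplus_gX(g)$ by
$$
X(g):=\frac12\begin{bmatrix}1&1\\1&1\end{bmatrix}\ \text{ on } U_s\setminus U_t,\qquad
X(g):=\frac12\begin{bmatrix}1&-1\\-1&1\end{bmatrix}\ \text{ on } U_t\setminus U_s,
$$
$X(g):=1/2$ on $U_s\cap U_t$, and $X(g):=0$ elsewhere. The operator $\varphi_u(X)$ is diagonal, and its entry at $ug$ is the compression of $X(g)$ to the fibre at $ug$. This entry equals $X(ug)$ if $g\in U_s\cup U_t$, and is zero otherwise. Thus $X\in C_\leq(\varphi)^+$.

Let $Y\in C_\leq(\theta)$ and $\|P_\cH Y|_\cH-X\|\leq\epsilon$, where $\epsilon\geq0$. Put $h:=\delta_e\otimes f_0$, $k:=\delta_e\otimes f_1$, and $D_u:=Y-\theta_u(Y)\geq0$. For $u\in\{s,t\}$, the vectors $h$, $V_u^*h$, and $V_u^*k$ belong to $\cH$. Consequently,
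$$
\langle D_uh,h\rangle\leq2\epsilon,\qquad
\left|\langle\theta_s(Y)h,k\rangle-\tfrac12\right|\leq\epsilon,\qquad
\left|\langle\theta_t(Y)h,k\rangle+\tfrac12\right|\leq\epsilon.
$$
The Cauchy--Schwarz inequality now gives
$$
1-2\epsilon\leq|\langle(D_t-D_s)h,k\rangle|\leq\sqrt{2\epsilon}\,\big(\|D_s\|^{1/2}+\|D_t\|^{1/2}\big).
$$
This is impossible for $\epsilon=0$, which proves (i). If $Y\geq0$, then $\|D_u\|\leq\|Y\|$, and (ii) follows.

To prove (iii), let $\sigma$ be a dilation of $\varphi$ on $\cN$, with $p\cN p=B(\cH)$. For $g\notin U_s\cap U_t$, let $E^g_{ij}\in B(\cH)$ be the matrix units of the fibre at $g$, and let $E$ be the projection onto $\CC h$. Choose $a,b\in P$ with $sa=tb$, and put $w:=(sa)^{-1}$. Since $aw=s^{-1}\notin U_t$, we have $w\notin U_t$. Moreover,
$$
\varphi_a(E^w_{10})=E^{s^{-1}}_{10},\qquad \varphi_s(E^{s^{-1}}_{00})=E.
$$
If $Z\in\cN$ is a contraction and $v:=pZp$ is a partial isometry, then $Zv^*v=v$. Hence
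$$
\sigma_a(E^w_{10})E^{s^{-1}}_{00}=E^{s^{-1}}_{10},\qquad \sigma_s(E^{s^{-1}}_{00})E=E.
$$
Therefore $J:=\sigma_{sa}(E^w_{10})E$ equals $\sigma_s(E^{s^{-1}}_{10})E$. By symmetry, it also equals $\sigma_t(E^{t^{-1}}_{10})E$.

Suppose that $Y\in C_\leq(\sigma)$ and $pYp=X$. The positive operator $Y-\sigma_s(Y)$ satisfies $E(Y-\sigma_s(Y))E=E(X-\varphi_s(X))E=0$. Thus $YE=\sigma_s(Y)E$, and
$$
J^*YE=E\,\sigma_s\big(E^{s^{-1}}_{01}YE^{s^{-1}}_{00}\big)E=\tfrac12E.
$$
The same computation with $t$ gives $J^*YE=-\frac12E$, a contradiction.
\end{proof}

When $s,t$ are the generators of $\ZZ_+^2$, the proof of (iii) involves only the fibres at $(st)^{-1}$, $s^{-1}$, $t^{-1}$, and $e$. Compressing $V_s$, $V_t$, and $X$ to the sum of these fibres, we obtain commuting contractions $T_1,T_2$ on $\CC^7$ and a positive solution of $T_iXT_i^*\leq X$, $i=1,2$, which does not lift to any dilation. Dilations do exist in this case, by And\^o's theorem \cite{An}.

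\begin{theorem}\label{iff}
For a submonoid $P$ of an amenable group, the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ is a chain monoid;
\item[(ii)] the conclusion of Theorem \ref{main} holds for all $\theta,\varphi,\pi,L,W$ as in its statement;
\item[(iii)] whenever $\varphi$ is a compression of a $P$-semigroup $\theta$ of $*$-automorphisms of some $B(\cK)$, each element of $C_\leq(\varphi)^+$ is the compression of an element of $C_\leq(\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (i) $\Rightarrow$ (ii). For (ii) $\Rightarrow$ (iii), take $L=0$ and $W=\|X\|I$. Proposition \ref{counter} gives (iii) $\Rightarrow$ (i).
\end{proof}

The next result holds for every monoid. By Proposition \ref{counter}(ii), its rate $1/\epsilon$ is optimal for every submonoid of a group which is not a chain monoid.

\begin{proposition}\label{approx}
Let $\varphi$ be a compression of a positive $P$-semigroup $\theta$ with $\theta_s(I)\leq I$ for $s\in P$. If $X\in C_\leq(\varphi)^+$ and $\epsilon>0$, then
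$$
Y:=X(I+\epsilon X)^{-1}+\epsilon^{-1}(I-p)
$$
belongs to $C_\leq(\theta)^+$, and $\|Y\|\leq1/\epsilon$, $\|pYp-X\|\leq\epsilon\|X\|^2$.
\end{proposition}

\begin{proof}
The two estimates follow from the functional calculus. Put $q:=I-p$ and $f(x):=x/(1+\epsilon x)$. This function is operator monotone on $[0,\infty)$ and $f(0)=0$. Hansen's inequality \cite{Ha} states that $R^*f(A)R\leq f(R^*AR)$ for $A\geq0$ and $\|R\|\leq1$. Since $\theta_s$ is completely positive on commutative $C^*$-subalgebras, Stinespring's theorem then gives $\theta_s(f(A))\leq f(\theta_s(A))$ for $A\geq0$.

Let $r,\delta>0$ and $A_r:=\theta_s(X+rq)$. We have $pA_rp=\varphi_s(X)\leq X$, so $A_r\leq X+\delta p+r'q$ for all large $r'$. Hence
$$
\theta_s\big(f(X)+f(r)q\big)\leq f(A_r)\leq f(X+\delta p)+\epsilon^{-1}q.
$$
Letting $r\to\infty$ and $\delta\to0$, we obtain $\theta_s(Y)\leq Y$.
\end{proof}

\section{Isometric models for completely positive maps}\label{Models}

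In this section we remove the assumption $\varphi(I)\leq I$ from \eqref{pop}, as far as this is possible. From now on, Hilbert spaces are separable. Let
$$
\varphi_A(X):=\sum_{i=1}^nA_iXA_i^*,\qquad 1\leq n\leq\infty,
$$
be a $w^*$-continuous completely positive map on $B(\cH)$, and let $S_1,\ldots,S_n$ be the left creation operators on the full Fock space $F^2(H_n)$. An operator $C\in C_\leq(\varphi_A)^+$ is \emph{pure} if $\varphi_A^k(C)\to0$ strongly. We use three facts from \cite[Theorems 3.1, 3.4, and 3.7]{Po-sim}. None of them requires contractivity.
\begin{enumerate}
\item[(a)] Each $X\in C_\leq(\varphi_A)^+$ is, in a unique way, the sum of a positive fixed point and a pure element. This is its \emph{canonical decomposition}.
\item[(b)] For $W\in C_\leq(\varphi_A)^+$, there is a row contraction $[T_1,\ldots,T_n]$ on $\cH$ such that $A_iW^{1/2}=W^{1/2}T_i$ for all $i$.
\item[(c)] The pure elements are the operators $K^*K$, where $\cD$ is a Hilbert space and $K\in B(\cH,F^2(H_n)\otimes\cD)$ satisfies $KA_i^*=(S_i^*\otimes I)K$ for all $i$.
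\end{enumerate}

A \emph{model} for $A$ is a pair $(V,\Gamma)$, where $V_1,\ldots,V_n$ are isometries with orthogonal ranges on a Hilbert space $\cK$, and $\Gamma\in B(\cK,\cH)$ satisfies $\Gamma V_i=A_i\Gamma$ for all $i$. The minimal isometric dilation of a row contraction, together with $\Gamma=P_\cH$, is an example. For this example the next theorem reduces to \eqref{pop}.

\begin{theorem}\label{model}
Let $(V,\Gamma)$ be a model for $A$. For $X\in B(\cH)^+$ and $c\geq0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi_A(X)\leq X$ and $X\leq c\,\Gamma\Gamma^*$;
\item[(ii)] there are $B\in C_=(\varphi_V)^+$, a Hilbert space $\cD$, and an operator $K\in B(\cK,F^2(H_n)\otimes\cD)$ with $KV_i^*=(S_i^*\otimes I)K$ for all $i$, such that
$$
X=\Gamma B\Gamma^*+\Gamma K^*K\Gamma^*,\qquad \|B+K^*K\|\leq c.
$$
\end{enumerate}
The sum in {\rm(ii)} is the canonical decomposition of $X$. Moreover, every $W\in C_\leq(\varphi_A)^+$ equals $\Gamma\Gamma^*$ for some model.
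\end{theorem}

\begin{proof}
The map $\pi(Y):=\Gamma Y\Gamma^*$ is interval preserving, and $\pi\circ\varphi_V=\varphi_A\circ\pi$. Apply Theorem \ref{main} with bounds $0$ and $cI$. It shows that (i) holds if and only if $X=\pi(Y)$ for some $Y\in C_\leq(\varphi_V)^+$ with $\|Y\|\leq c$. By (a) and (c), applied to $\varphi_V$, this is condition (ii). Since $\pi$ maps fixed points to fixed points and pure elements to pure elements, it preserves canonical decompositions.

Given $W$, choose $T$ as in (b) and let $V$ be its minimal isometric dilation \cite{Po-iso}. Then $P_\cH V_i=T_iP_\cH$, so $(V,W^{1/2}P_\cH)$ is a model with $\Gamma\Gamma^*=W$.
\end{proof}

Any sequence of positive solutions can be described by one model: normalize its nonzero terms $X_k$ and take $W:=\sum_k2^{-k}X_k$. We call a model \emph{complete} if $\Gamma\,C_\leq(\varphi_V)^+\,\Gamma^*=C_\leq(\varphi_A)^+$. An element $W$ of the cone $C_\leq(\varphi_A)^+$ is an \emph{order unit} if each element of the cone is dominated by a multiple of $W$.

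\begin{theorem}\label{unit}
Let $\Sigma:=\{X\in C_\leq(\varphi_A)^+:\|X\|\leq1\}$ and $c\geq0$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a model with $\|\Gamma\|^2\leq c$ such that each $X\in C_\leq(\varphi_A)^+$ equals $\Gamma Y\Gamma^*$ for some $Y\in C_\leq(\varphi_V)^+$ with $\|Y\|\leq\|X\|$;
\item[(ii)] $\Sigma$ has an upper bound $W\in C_\leq(\varphi_A)^+$ with $\|W\|\leq c$;
\item[(iii)] each finite subset of $\Sigma$ has such an upper bound.
\end{enumerate}
These conditions hold for some $c$ if and only if $A$ has a complete model, and if and only if $C_\leq(\varphi_A)^+$ has an order unit.
\end{theorem}

\begin{proof}
If (i) holds, then $W:=\Gamma\Gamma^*$ satisfies (ii). If (ii) holds, choose a model with $\Gamma\Gamma^*=W$. Since $X\leq\|X\|W$ for every $X$ in the cone, Theorem \ref{model} gives (i). Conditions (ii) and (iii) are equivalent because $c\Sigma$ is $w^*$-compact.

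A model as in (i) is complete, and for a complete model $\Gamma\Gamma^*$ is an order unit. Finally, let $W$ be an order unit. If no multiple of $W$ dominates $\Sigma$, there are $X_k\in\Sigma$ with $X_k\not\leq4^kW$. The operator $\sum_k2^{-k}X_k$ lies in the cone, so it is at most $aW$ for some $a$. Then $X_k\leq2^kaW\leq4^kW$ for large $k$, a contradiction. Hence (ii) holds for some $c$.
\end{proof}

\begin{corollary}
A complete model exists in each of the following cases:
\begin{enumerate}
\item[(i)] $\cH$ is finite dimensional;
\item[(ii)] $C_\leq(\varphi_A)^+$ contains an invertible operator;
\item[(iii)] $n=1$ and $A$ is hyponormal, of arbitrary norm.
\end{enumerate}
In case {\rm(iii)} one can take $c=1$ in Theorem \ref{unit}.
\end{corollary}

\begin{proof}
In case (i), a positive solution of maximal rank is an order unit. In case (ii), any invertible positive solution is one.

In case (iii) we have $\|Ah\|^2\leq\|A^2h\|\|h\|$ for all $h$. The sequence $\{\|A^kh\|\}$ is thus log-convex, and it is nonincreasing whenever it is bounded. It follows that $\cH_0:=\{h:\sup_k\|A^kh\|<\infty\}$ is a closed invariant subspace on which $A$ is a contraction. Hence $P_{\cH_0}\in\Sigma$. By (b), the range of each $X\in\Sigma$ lies in $\cH_0$, so $X\leq P_{\cH_0}$.
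\end{proof}

Complete models need not exist for power bounded maps. To show this we apply Bourgain's theorem, in the manner of Bercovici and Prunaru \cite{BP}.

\begin{corollary}
A polynomially bounded operator $A\in B(\cH)$ has a complete model if and only if it is similar to a contraction. In particular, the polynomially bounded operator constructed by Pisier \cite{Pi} has no complete model.
\end{corollary}

\begin{proof}
The operator $A$ is similar to a contraction exactly when $C_\leq(\varphi_A)^+$ contains an invertible element. It is therefore enough to show that an order unit $W$ must be invertible.

Fix $h\in\cH$. The map $f\mapsto f(A)h$ is bounded from the disc algebra to $\cH$. Every bounded operator from the disc algebra to a Hilbert space is $2$-summing \cite{Bo}. By Pietsch's domination theorem, there is a finite positive measure $m$ on the circle such that $\|f(A)h\|\leq\|f\|_{L^2(m)}$ for all polynomials $f$. The map thus extends to an operator $\Gamma$ on the closure of the polynomials in $L^2(m)$, and $(M_z,\Gamma)$ is a model with $\Gamma1=h$. Since $\Gamma\Gamma^*$ is dominated by a multiple of $W$, Douglas' lemma shows that $h$ lies in the range of $W^{1/2}$. So $W^{1/2}$ is onto, and $W$ is invertible.
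\end{proof}

\section{Free parametrization of the noncommutative cone}\label{Param}

We now assume that $\varphi:=\varphi_T$ satisfies $\varphi(I)\leq I$, and we give a formula for all the elements of $C_\leq(\varphi)^+$. The formula was suggested by the central intertwining lifting of commutant lifting theory \cite{FFGK}, \cite{Po-ent}, although no result of that theory is used.

Let $V$ be the minimal isometric dilation of $T$, acting on $\cK$. Put $\theta:=\varphi_V$ and $p:=P_\cH$, and identify $B(\cH)$ with $pB(\cK)p$. Then $\theta$ is a dilation of $\varphi$. Let $f(x):=x/(1+x)$. For arbitrary $D\in B(\cH)^+$ and $R\in C_=(\theta)^+$, define
$$
F_k:=R+\sum_{j=0}^{k-1}\theta^j(D),\qquad X(D,R):=\slim_{k\to\infty}\ p\,f(F_k)\,p.
$$
The sequence $\{F_k\}$ may be unbounded. The limit exists nevertheless, because $\{f(F_k)\}$ is increasing and bounded by $I$.

\begin{lemma}\label{two}
The following statements hold.
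\begin{enumerate}
\item[(i)] Let $F\in B(\cK)^+$, $x:=pf(F)p$, and $x':=pf(\theta(F)+D)p$. Then, in $B(\cH)$,
\begin{equation}\label{ric}
(I-x')^{-1}=(I-\varphi(x))^{-1}+D.
\end{equation}
\item[(ii)] If $B\in C_=(\theta)$, then $B=\slim_{k}\theta^k(pBp)$. In particular, $\|B\|=\|pBp\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a positive invertible operator $Q=[Q_{ij}]$ on $\cH\oplus\cH^\perp$, the inverse of $pQ^{-1}|_\cH$ is the Schur complement $Q_{11}-Q_{12}Q_{22}^{-1}Q_{21}$. Adding $D$ to $Q$ adds $D$ to this complement. Take $Q:=I+\theta(F)$. Since $\theta$ is a $*$-homomorphism and $f(0)=0$, we have $Q^{-1}=I-\theta(f(F))$, whose compression is $I-\varphi(x)$. The compression of $(Q+D)^{-1}$ is $I-x'$. This proves (i).

Let $V_\alpha$ be a product of $m$ of the isometries $V_i$, and let $h\in\cH$. For $k\geq m$ we have $\theta^k(I-p)V_\alpha h=V_\alpha\theta^{k-m}(I-p)h=0$. By minimality, $\theta^k(I-p)\to0$ strongly. Now (ii) follows from
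$$
B-\theta^k(pBp)=\theta^k(I-p)B+\theta^k(pB)\theta^k(I-p). \qedhere
$$
\end{proof}

\begin{theorem}\label{free}
For all $D\in B(\cH)^+$ and $R\in C_=(\theta)^+$, the operator $X(D,R)$ is a contraction in $C_\leq(\varphi)^+$. Conversely, each $X\in C_\leq(\varphi)^+$ with $\|X\|<1$ equals $X(D,R)$ for exactly one pair $(D,R)$, and
\begin{equation}\label{D}
D=(I-X)^{-1}-(I-\varphi(X))^{-1}.
\end{equation}
In particular,
$$
C_\leq(\varphi)^+=\{c\,X(D,R):\ c>0,\ D\in B(\cH)^+,\ R\in C_=(\theta)^+\}.
$$
\end{theorem}

\begin{proof}
Put $Y:=\slim_kf(F_k)$. Since $F_{k+1}=\theta(F_k)+D$, we have $\theta(f(F_k))=f(\theta(F_k))\leq f(F_{k+1})$. Hence $\theta(Y)\leq Y$, and $X(D,R)=pYp$ is a contraction in $C_\leq(\varphi)^+$.

Next we prove existence. Let $X\in C_\leq(\varphi)^+$ with $\|X\|<1$, and define $D\geq0$ by \eqref{D}. Corollary \ref{norm} provides $Y_0\in C_\leq(\theta)^+$ with $pY_0p=X$ and $\|Y_0\|<1$. The sequence $\{\theta^k(Y_0)\}$ decreases to a fixed point $B_0$. Put
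$$
R:=B_0(I-B_0)^{-1},\qquad \Phi_0:=Y_0(I-Y_0)^{-1},\qquad \Phi_{k+1}:=\theta(\Phi_k)+D.
$$
Then $R\in C_=(\theta)^+$, and $\Phi_k-F_k=\theta^k(\Phi_0)-R$ is a bounded sequence which tends strongly to zero. By \eqref{ric} and induction, $pf(\Phi_k)p=X$ for every $k$. We also have
$$
f(\Phi_k)-f(F_k)=(I+\Phi_k)^{-1}\big(\theta^k(\Phi_0)-R\big)(I+F_k)^{-1}.
$$
On the right, the first factor is a contraction and the last one converges strongly. The product therefore tends strongly to zero, and $X=X(D,R)$.

It remains to prove uniqueness. Suppose that $X=X(D,R)$ has norm less than one, and let $Y$ be as in the first paragraph. Applying \eqref{ric} to $F=F_k$ and letting $k\to\infty$, we obtain \eqref{D}. Thus $D$ is determined by $X$.

We claim that $Z:=I-Y$ is injective. Invert the inequalities
$$
I+\theta(F_k)\leq I+F_{k+1}\leq(1+\|D\|)(I+\theta(F_k))
$$
and pass to the limit. This gives
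$$
(1+\|D\|)^{-1}(I-\theta(Y))\leq Z\leq I-\theta(Y).
$$
So $I-Y$ and $I-\theta(Y)$ have the same kernel. The projection $q=\slim_mY^m$ onto this kernel therefore satisfies $\theta(q)=q$. Since $q\leq Y$, Lemma \ref{two}(ii) yields $\|q\|=\|pqp\|\leq\|X\|<1$. Hence $q=0$, as claimed.

Let $B:=\slim_m\theta^m(Y)$. From $Y\geq f(R)$ we get $B\geq f(R)$. For $N\geq0$, we have
$$
f(R+N)-f(R)\leq(I+R)^{-1}N(I+R)^{-1}.
$$
Since $\theta^m(Y)=\slim_kf\big(R+\sum_{j=m}^{k}\theta^j(D)\big)$, it follows that
\begin{equation}\label{tail}
0\leq\big\langle(B-f(R))(I+R)\eta,(I+R)\eta\big\rangle\leq\sum_{j\geq m}\langle\theta^j(D)\eta,\eta\rangle
\end{equation}
for all $\eta\in\cK$ and all $m$. The inequality $Z\leq(I+F_k)^{-1}$ implies $Z^{1/2}F_kZ^{1/2}\leq I$. The series in \eqref{tail} thus converges when $\eta$ belongs to the range of $Z^{1/2}$, which is dense. Letting $m\to\infty$, we conclude that $B=f(R)$. Finally, $pBp=\slim_m\varphi^m(X)$, and this operator determines $B$ by Lemma \ref{two}(ii). Hence $R$ is determined by $X$.
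\end{proof}

The theorem can also be read without the dilation. By Corollary \ref{norm} and Lemma \ref{two}(ii), the map $R\mapsto x_0:=pf(R)p$ is a bijection of $C_=(\theta)^+$ onto the set of positive fixed points of $\varphi$ of norm less than one. By \eqref{ric}, $X(D,R)$ is the increasing limit of the Riccati iteration
$$
x_{k+1}:=I-\big[(I-\varphi(x_k))^{-1}+D\big]^{-1}.
$$
If $\varphi^k(I)\to0$ strongly, then $x_0=0$, and the only parameter is an arbitrary positive operator $D$ on $\cH$.

\end{document}
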